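\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\newtheorem{propositionletter}[theoremletter]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\hd}{\operatorname{hd}_{\Q}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
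\newcommand{\cC}{\mathcal C}

\title{Quasi-isometric classification of permutational wreath products with non-normal stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Dumoncel's quasi-isometric classification of the groups $E\wr_{G/M}G$, with $E$ finite, to subgroups $M$ that need not be normal or finitely generated. It now covers, for instance, every subgroup of codimension at least two in a finitely presented duality group. It also covers every infinite Morse subgroup of infinite index in a finitely generated group that it does not coarsely separate. The condition on the lamp groups is governed by the geometry of $\mathrm{Comm}_G(M)/M$, and there are three regimes instead of two. As an application, we obtain permutational wreath products that have finite index in their quasi-isometry groups.
\end{abstract}

\section{Introduction}

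Wreath products are a demanding test for Gromov's programme of classifying finitely generated groups by their large-scale geometry, because the usual invariants say very little about their lamp groups. For groups $E$ and $G$ and a subgroup $M\leqslant G$, the associated \emph{permutational wreath product} is
\[
E\wr_{G/M}G:=\Big(\bigoplus_{G/M}E\Big)\rtimes G .
\]

\begin{question}\label{q:main}
Let $E,F$ be non-trivial finite groups, and let $M\leqslant G$, $N\leqslant H$ be subgroups of infinite index in finitely generated groups. When is $W:=E\wr_{G/M}G$ quasi-isometric to $W':=F\wr_{H/N}H$?
\end{question}

For trivial $M$ and $N$, this was settled by Eskin, Fisher and Whyte over $\Z$ \cite{EFW13}, and by Genevois and Tessera over finitely presented one-ended groups \cite{GT24b}; see also \cite{GT24a}. For infinite stabilisers, the closest earlier result is the following theorem of Dumoncel. In it, a \emph{quasi-isometry of pairs} $(G,M)\to(H,N)$ is a quasi-isometry $\beta\colon G\to H$ such that each set $\beta(gM)$ is at uniformly bounded Hausdorff distance from some coset $hN$, and conversely. Subspaces always carry the induced metric.

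\begin{theorem}[{\cite[Theorem 1.3]{Dum24}, \cite[Chapter 3]{Dum26}}]\label{thm:dum}
Suppose that $G,H$ are finitely presented and that $M,N$ are infinite, finitely generated and normal. Suppose also that no collection of subspaces embedding uniformly quasi-isometrically into $M$ (resp.\ $N$) coarsely separates $G$ (resp.\ $H$).
\begin{itemize}
\item For $G/M$ amenable, $W$ and $W'$ are quasi-isometric if and only if $|E|=n^a$, $|F|=n^b$ for some $n,a,b\ge1$ and some quasi-isometry of pairs induces a quasi-$\frac ba$-to-one map $G/M\to H/N$.
\item For $G/M$ non-amenable, they are quasi-isometric if and only if there is a quasi-isometry of pairs and $|E|,|F|$ have the same prime divisors.
\end{itemize}
\end{theorem}

Normality excludes every faithful action with non-trivial stabilisers, and the first question of \cite[Section 3.7]{Dum26} asks what happens without it. Three notions are needed to state our result.

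First, the \emph{wall} of width $r$ is the subgroup
\[
J_r:=\Big(\bigoplus_{gM\,:\,d(gM,M)\le r}E\Big)\rtimes M\ \leqslant\ W,
\]
and $J'_r\leqslant W'$ is defined likewise. A wall is an extension of $M$ with locally finite kernel. It lies within finite distance of $M$ when $M$ is normal.

Second, we equip $\cC_M:=\mathrm{Comm}_G(M)/M$ with the Hausdorff distance between cosets. This metric space is \emph{amenable} if, for all $r,\varepsilon>0$, it has a non-empty finite subset $A$ whose $r$-neighbourhood has at most $(1+\varepsilon)|A|$ points.

Third, a quasi-isometry of pairs $\beta$ is \emph{$(a,b)$-balanced} if there is a bijection
\[
G/M\times\{1,\dots,a\}\longrightarrow H/N\times\{1,\dots,b\},\qquad (x,i)\longmapsto(y,j),
\]
along which $\dH(\beta(x),y)$ is bounded.

\begin{theoremletter}\label{thm:A}
In the setting of Question~\ref{q:main}, assume one of the following.
\begin{enumerate}[label={\upshape(H\arabic*)}]
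\item $G$ and $H$ are finitely presented and, for every $r$, neither is coarsely separated by a collection of subspaces embedding uniformly quasi-isometrically into $J_r$ or into $J'_r$.
\item $M$ and $N$ are infinite Morse subgroups, $M$ does not coarsely separate $G$, and $N$ does not coarsely separate $H$.
\end{enumerate}
Then the following hold.
\begin{itemize}
\item If $\cC_M$ is finite, then $W$ and $W'$ are quasi-isometric if and only if there is a quasi-isometry of pairs $(G,M)\to(H,N)$ and $|E|^{|\cC_M|}=|F|^{|\cC_N|}$.
\item If $\cC_M$ is infinite and amenable, then they are quasi-isometric if and only if $|E|=n^a$, $|F|=n^b$ for some $n,a,b\ge1$ and there is an $(a,b)$-balanced quasi-isometry of pairs.
\item If $\cC_M$ is not amenable, then they are quasi-isometric if and only if there is a quasi-isometry of pairs and $|E|,|F|$ have the same prime divisors.
\end{itemize}
\end{theoremletter}

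Theorem~\ref{thm:dum} follows from case (H1), see Section~\ref{ss:normal}. In that case the subgroups need be neither normal nor finitely generated. In case (H2), the groups need not be finitely presented, and only separation by the subgroups themselves is excluded. Morse subgroups include quasiconvex subgroups of hyperbolic groups, peripheral subgroups of relatively hyperbolic groups and stable subgroups; see \cite{Tra19}.

Hypothesis (H1) can often be checked by comparing dimensions. We write $\hd$ for rational homological dimension.

\begin{corollaryletter}\label{cor:B}
The conclusions of Theorem~\ref{thm:A} hold if $G,H$ are finitely presented duality groups over $\Q$, of dimensions $n,n'$, and $M,N$ are any subgroups with $\hd M\le n-2$ and $\hd N\le n'-2$.
\end{corollaryletter}

This applies to fundamental groups of closed aspherical manifolds, to arithmetic groups, and to polycyclic groups, for which $\hd$ is the Hirsch length. All three regimes already occur for cyclic subgroups of solvable groups, so co-amenability of $M$ no longer decides between them.

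\begin{corollaryletter}\label{cor:C}
The groups $E\wr_{G/M}G$ and $F\wr_{G/M}G$ are quasi-isometric if and only if
\begin{enumerate}
\item $|E|=|F|$, when $G=\Z^2\rtimes M$ and $M=\Z$ acts by a hyperbolic matrix;
\item $|E|,|F|$ are powers of a common integer, when $G=\langle s,t\rangle$ is the integral Heisenberg group and $M=\langle s\rangle$;
\item $|E|,|F|$ have the same prime divisors, when $G=\langle s,t\mid tst^{-1}=s^2\rangle\times\Z$ and $M=\langle s\rangle$.
\end{enumerate}
\end{corollaryletter}

Case (H2) rests on a statement with no separation hypothesis.

\begin{theoremletter}\label{thm:D}
In the setting of Question~\ref{q:main}, let $M,N$ be infinite Morse subgroups, let $\varphi\colon W\to W'$ be a quasi-isometry and let $\pi\colon W'\to H$ be the projection. Then the maps $g\mapsto\pi\varphi(c,g)$, for $c\in\bigoplus_{G/M}E$, are quasi-isometries $G\to H$. Their constants depend only on the groups and on the constants of $\varphi$.
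\end{theoremletter}

Non-normal stabilisers can make a wreath product completely rigid.

\begin{theoremletter}\label{thm:E}
Let $G$ be a cocompact lattice in $\mathrm{Isom}(\mathbb H^n)$, $n\ge3$. Let $X$ be the $G$-orbit of the axis of a loxodromic element of $G$, and let $\widehat G$ be the group of all isometries preserving $X$. Then $G$ has finite index in $\widehat G$ and
\[
\mathrm{QI}(\Z_2\wr_XG)\cong\Z_2\wr_X\widehat G .
\]
Every finitely generated group quasi-isometric to $\Z_2\wr_XG$ is, modulo a finite normal subgroup, isomorphic to a finite-index subgroup of $\Z_2\wr_X\widehat G$.
\end{theoremletter}

BiLipschitz equivalences are treated in Proposition~\ref{prop:bilip}. Finally, the two simplest strengthenings of Theorem~\ref{thm:A} are false.

\begin{propositionletter}\label{prop:F}
\begin{enumerate}
\item A closed orientable hyperbolic surface group $G$ has quasiconvex subgroups $M,N$ of infinite index, with $M$ infinite cyclic and $N$ non-abelian free, such that $\Z_2\wr_{G/M}G$ and $\Z_2\wr_{G/N}G$ are commensurable.
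\item There are finitely presented groups $G,H$, with finitely generated infinite-index subgroups $M,N$ that do not coarsely separate them, such that $\Z_2\wr_{G/M}G\cong\Z_3\wr_{H/N}H$.
\end{enumerate}
\end{propositionletter}

By (i), the separation hypothesis in (H2) cannot be dropped, and the codimension in Corollary~\ref{cor:B} is optimal. By (ii), hypothesis (H1) cannot be weakened to non-separation by $M$ and $N$ alone. The cases that we leave open are described in Section~\ref{s:questions}.

\paragraph{Outline of the proof of Theorem~\ref{thm:A}.}
As in \cite{GT24b,Dum24}, the first step is an embedding theorem, which says that cosets of $G$ are sent close to cosets of $H$. Under (H1), a short cocycle argument replaces the quasi-median geometry of those papers. Under (H2), we work in asymptotic cones. There the lamps span many topological squares, a phenomenon known for standard lamplighters \cite{BDL14,Gen25}. We show that the image of such a square either lies in a given fibre of the projection to $H$, or meets this fibre in a totally disconnected set. In the second case a commutator loop could be pushed off the fibre, and a family of cocycles forbids this.

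For the second step there is no quotient group to pass to. Instead we preorder cosets by coarse inclusion, and show that a quasi-isometry acts on colourings in a triangular way. The divisibility argument of \cite{GT24b} then applies to each diagonal block. As in \cite{Why99}, Hall's theorem turns the resulting inequalities into bijections, here one for each prime.

\paragraph{Structure of the paper.}
Section~\ref{s:prelim} contains preliminaries. The embedding theorem is proved under (H1) in Section~\ref{s:embed}, and under (H2), together with Theorem~\ref{thm:D}, in Section~\ref{s:morse}. Sections~\ref{s:leaf} and~\ref{s:construct} complete the proof of Theorem~\ref{thm:A}. Section~\ref{s:conseq} contains its consequences, and Section~\ref{s:questions} contains Proposition~\ref{prop:F} and an open question.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
We keep the setting of Question~\ref{q:main} and put $X=G/M$, $Y=H/N$. Notation introduced for $W$ is also used for $W'$. We fix a finite symmetric generating set of $G$, which contains generators of $M$ if $M$ is finitely generated. The $r$-neighbourhood of a set $A$ is $A^{+r}$.

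Following \cite{Dum24}, we call the elements of $X$, viewed as subsets of $G$, \emph{zones}. Let $S_r(g)$ be the set of zones meeting the ball $B(g,r)$. It is a translate of $S_r(1)$, which is a ball in the infinite Schreier graph of $X$. Hence $r<|S_r(g)|\le|B(1,r)|$.

An element of $W$ is a pair $(c,g)$, made of a finitely supported \emph{colouring} $c\colon X\to E$ and a \emph{cursor} $g=\pi(c,g)$. We write $E^{(A)}$ for the set of colourings supported in $A$. An edge of the Cayley graph either moves the cursor along an edge of $G$, or changes the colour of the zone containing the cursor. This graph depends on $E$ only through $|E|$, so we take $E$ and $F$ to be cyclic and write them additively. A \emph{leaf} is a set $\{c\}\times G$. Clearly,
\begin{equation}\label{eq:near}
d\big((c,g),(c',g')\big)\le r\ \Longrightarrow\ d(g,g')\le r,\quad \supp(c-c')\subset S_r(g),\quad|\supp(c-c')|\le r .
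\end{equation}
Conversely, a zone of $S_r(g)$ can be recoloured by a \emph{round trip} from $g$ of length at most $2r+1$, so
\begin{equation}\label{eq:trip}
\supp(c-c')\subset S_r(g)\ \Longrightarrow\ d\big((c,g),(c',g)\big)\le(2r+1)\,|\supp(c-c')| .
\end{equation}
We set $\|c\|=d((0,1),(c,1))$. This is subadditive, and $\|c\|\le\|c'\|$ whenever $\supp c\subset\supp c'$.

A \emph{$C$-quasi-isometry} is a $C$-Lipschitz map $\varphi$ with a $C$-Lipschitz quasi-inverse $\psi$ such that $\psi\varphi$ and $\varphi\psi$ are within $C$ of the identities. Every quasi-isometry of groups is of this form for some integer $C\ge1$. A quantity is \emph{bounded} if it is bounded in terms of $C$ and the groups only.

\subsection{Parallel zones}
For subsets $A,A'$ of $G$, write $A\preceq A'$ if $A\subset A'^{+r}$ for some $r$, and call $A,A'$ \emph{parallel} if $A\preceq A'\preceq A$. The zones parallel to $M$ are the elements of $\cC_M$. Thus $(X,\dH)$ is a union of copies of $\cC_M$ at infinite distance from one another. Its $r$-balls have at most $|S_r(1)|$ points.

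\begin{lemma}\label{lem:unif}
For every $r$ there is $r'$ such that parallel zones $x,x'$ with $x\subset x'^{+r}$ satisfy $\dH(x,x')\le r'$.
\end{lemma}

\begin{proof}
After a translation $x=M$, and then $x'$ belongs to the finite set $S_r(1)$.
\end{proof}

\subsection{Coarse separation}
We use the notion of \cite{BGT24}. A collection $\mathcal Z$ of subsets of $G$ \emph{does not coarsely separate} $G$ if for every $L$ there is $D$ such that, for all $Z\in\mathcal Z$, any two vertices at distance at least $D$ from $Z$ are joined by a path avoiding $Z^{+L}$.

\subsection{Loops and cochains}\label{ss:loops}
Edge loops are regarded as $1$-cycles. A Lipschitz map acts on edge paths, by replacing each edge with a chosen geodesic. If $\varphi\colon W\to W'$ is a $C$-quasi-isometry and $\gamma'$ is a loop in $W'$, then $\varphi\psi\gamma'-\gamma'$ is a sum of loops of length at most $(C+1)^2$.

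For $y\in Y$, define $u_y\colon W'\to\{0,1\}$ by $u_y(e,h)=1$ if and only if $e(y)\ne0$. The coboundary $du_y$ vanishes on edges that do not recolour $y$. Hence the cochain $\chi\,du_y$ is well defined for every function $\chi$ of the colouring that does not depend on the colour of $y$.

\begin{lemma}\label{lem:box}
A loop in $W$ whose cursor stays in a ball $B(g,r)$ is a sum of loops of length at most $4(2r+1)$.
\end{lemma}

\begin{proof}
Join each vertex $(c,g')$ of the loop to $(c,g)$ by a geodesic in its leaf. Modulo loops of length at most $2r+1$, the loop becomes a succession of round trips from $g$. Two consecutive round trips to different zones can be exchanged, at the cost of a loop made of four round trips. Two consecutive round trips to the same zone can be merged or cancelled, at the cost of a loop made of at most three. These operations reduce the loop to the trivial one.
\end{proof}

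\section{The embedding theorem}\label{s:embed}

This section and the next prove the following statement.

\begin{theorem}\label{thm:embed}
Under (H1) or (H2), a $C$-quasi-isometry $W\to W'$ sends each leaf into a bounded neighbourhood of a leaf.
\end{theorem}

Both cases use the same criterion.

\begin{lemma}\label{lem:crit}
Let $\rho\colon G\to W'$, $\rho(g)=(e_g,f(g))$, be a map. Suppose that, for every $y\in Y$, the colour $e_g(y)$ is constant on $\{g:d(f(g),y)>D\}$. Then $\rho(G)$ lies within $(2D+1)|S_D(1)|$ of a leaf.
\end{lemma}

\begin{proof}
Let $e(y)$ be this constant, or $0$ if the set is empty. For every $g$, the difference $e_g-e$ is supported in $S_D(f(g))$. So $e$ has finite support, and \eqref{eq:trip} applies.
\end{proof}

\begin{proposition}\label{prop:fp}
Suppose that $G$ is finitely presented and that, for every $r$, it is not coarsely separated by a collection of subspaces embedding uniformly quasi-isometrically into $J'_r$. Then a $C$-quasi-isometry $\varphi\colon W\to W'$ sends each leaf into a bounded neighbourhood of a leaf.
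\end{proposition}

\begin{proof}
Let $\ell\ge1$ bound the lengths of the defining relators of $G$. Fix a colouring $c$ and write $\rho(g)=\varphi(c,g)=(e_g,f(g))$. Given $y\in Y$, define $v\colon G\to F$ by $v(g)=e_g(y)$. Let $\Sigma_y$ be the set of endpoints of the edges on which $dv\neq0$. By \eqref{eq:near}, $f(\Sigma_y)\subset y^{+C}$.

Call \emph{pieces} the classes of the equivalence relation on $\Sigma_y$ generated by $d(g,g')\le\ell$. If $g,g'$ lie in one piece $\Sigma$, then \eqref{eq:near} shows that $e_g$ and $e_{g'}$ differ only on zones within $r:=C\ell+C$ of $y$. So $\rho(\Sigma)$ lies within $C$ of a left translate of $J'_r$. The collection of all pieces, for all $\varphi$, $c$ and $y$, therefore does not coarsely separate $G$. Let $D$ be the constant corresponding to $L=0$.

For a piece $\Sigma\subset\Sigma_y$, let $\theta_\Sigma$ be the $F$-valued cochain equal to $dv$ on the edges with both ends in $\Sigma$, and to zero elsewhere. A relator loop meets at most one piece, so along it $\theta_\Sigma$ coincides with $dv$ or with $0$. Hence $\theta_\Sigma$ vanishes on all loops of $G$.

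Now let $g,g'$ be at distance at least $D$ from $\Sigma_y$. Some path from $g$ to $g'$ avoids $\Sigma$, so $\theta_\Sigma$ sums to zero along every path from $g$ to $g'$. Since $dv=\sum_\Sigma\theta_\Sigma$, we get $v(g)=v(g')$. Thus $v$ is constant on $\{g:d(f(g),y)>CD+C\}$, and Lemma~\ref{lem:crit} concludes.
\end{proof}

\section{Morse subgroups and asymptotic cones}\label{s:morse}

A subgroup $M\leqslant G$ is \emph{Morse} if, for every $K$, all $(K,K)$-quasi-geodesics with endpoints in $M$ stay in a fixed neighbourhood of $M$. Such a subgroup is finitely generated \cite{Tra19}. Throughout this section, $M$ and $N$ are infinite and Morse. The main step is the following estimate.

\begin{theorem}\label{thm:sub}
For all $C\ge1$ and $\varepsilon>0$ there is $K$ such that every $C$-quasi-isometry $\varphi\colon W\to W'$ satisfies
\[
\pi(w_1)=\pi(w_2)\ \Longrightarrow\ d\big(\pi\varphi(w_1),\pi\varphi(w_2)\big)\le\varepsilon\,d(w_1,w_2)+K .
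\]
\end{theorem}

\subsection{Cosets of a Morse subgroup}

\begin{lemma}\label{lem:morse}
There is an integer $k$ such that, for all $r\ge1$:
\begin{enumerate}
\item if $d(g,g')\ge kr$, then $|S_r(g)\cap S_r(g')|\le k$;
\item if $d(g,M)\ge kr$, then at most $k$ zones of $S_r(g)$ come within distance $r$ of $M$.
\end{enumerate}
Moreover, $|S_r(1)|/r\to\infty$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We first show that for every $K$ there is $\kappa$ with the following property. If an edge path $\gamma$ is a $(K,K)$-quasi-geodesic whose endpoints are within $r$ of a zone $x$, then each vertex of $\gamma$ at distance at least $\kappa r$ from both endpoints is within $\kappa$ of $x$.

Choose $p,q\in x$ within $r$ of the two endpoints, and let $p',q'$ be vertices of $\gamma$ closest to $p,q$. They are within $2r$ of the endpoints. For $\kappa$ large, the given vertex lies between $p'$ and $q'$, and $d(p',q')\ge4r$. Let $z\in[p,p']$. Then $d(z,z')\ge d(z,p')$ for $z'\in\gamma$, and $d(z,z')\ge d(p',q')/2\ge2r$ for $z'\in[q',q]$. With the symmetric inequalities, this shows that $[p,p']\cup\gamma|_{[p',q']}\cup[q',q]$ is a quasi-geodesic with constants depending only on $K$. The Morse property of $x$ gives the assertion.

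In (i), for $k$ large, every zone in question therefore passes within $\kappa$ of a middle vertex of a fixed geodesic $[g,g']$. There are at most $|S_\kappa(1)|$ such zones.

In (ii), let $p\in M$ be closest to $g$. Let $x$ be a zone in question, and choose $q\in M$ within $r$ of $x$. The geodesic $[p,q]$ stays uniformly close to $M$ and $p$ is a closest point, so $[g,p]\cup[p,q]$ is a uniform quasi-geodesic. A middle vertex of $[g,p]$ is at distance at least $kr/2-1$ from $g$ and from $q$. So $x$ passes within $\kappa$ of this vertex, and we conclude as before.

By (ii), there are zones arbitrarily far from $M$, so $M$ has infinitely many orbits in $X$. If the orbit of $x$ is finite, then $M\preceq x$. As $M$ is unbounded, (i) allows at most $k$ such zones. Hence infinitely many orbits are infinite. Each of these is an infinite connected subgraph of the Schreier graph, so it contains at least $r-O(1)$ elements of $S_r(1)$. This proves the last assertion.
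\end{proof}

We fix one $k$ that works for both $M$ and $N$.

\subsection{Squares in asymptotic cones}
Fix a non-principal ultrafilter $\omega$ and scaling factors $\lambda_n\to\infty$. Statements involving $n$ are meant for $\omega$-almost every $n$. Let $\cW$ be the corresponding asymptotic cone of $W$, based at the identity. For $p=\lim(c_n,g_n)$, put
\[
\hgt(p)=\lim_\omega\frac{d(1,g_n)}{\lambda_n},\qquad \cB=\{p\in\cW:\hgt(p)=0\}.
\]
Points of $\cB$ are represented by sequences $(c_n,1)$, so $\cB$ is an abelian group with an invariant metric. For $p=\lim(c_n,g_n)$ and $q=\lim(c'_n,g'_n)$, define
\[
\delta(p,q)=\inf_{\eta>0}\ \lim_\omega\frac1{\lambda_n}\big\|(c_n-c'_n)|_{S_{\eta\lambda_n}(1)}\big\| .
\]
The same definitions give $\cW'$, $\cB'$, and functions $\hgt$ and $\delta$ on $\cW'$.

\begin{lemma}\label{lem:delta}
The function $\delta$ is a well-defined pseudo-metric on $\cW$, and:
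\begin{enumerate}
\item $\delta\le d$;
\item $\delta=0$ on the closure of every connected subset of $\cW\setminus\cB$;
\item $\delta=d$ on every connected subset of $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
On sequences, $\delta$ satisfies the triangle inequality and
\begin{equation}\label{eq:delta}
\delta(p,q)\le d(p,q)+\hgt(p)+\hgt(q).
\end{equation}
Suppose that $\hgt(p)=t>0$ and $d(p,q)<t/2k$. For $\eta\le t/2k$, by \eqref{eq:near} and Lemma~\ref{lem:morse}(i), at most $k$ zones of $\supp(c_n-c'_n)$ lie in $S_{\eta\lambda_n}(1)$. By \eqref{eq:trip}, $\delta(p,q)\le2k\eta$, whence $\delta(p,q)=0$. Together with \eqref{eq:delta}, this shows that $\delta$ is well defined on $\cW$. It also shows that $\delta$ vanishes on connected subsets of $\cW\setminus\cB$.

For (i), take a geodesic from $p$ to $q$. If it misses $\cB$, then $\delta(p,q)=0$. Otherwise let $p',q'$ be its first and last points in $\cB$. Applying \eqref{eq:delta} to points of the geodesic tending to $p'$ and $q'$ gives $\delta(p,p')=\delta(q',q)=0$. So $\delta(p,q)=\delta(p',q')\le d(p',q')\le d(p,q)$. In particular $\delta$ is continuous, and (ii) follows.

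For (iii), let $p,q$ lie in a connected subset of $\cB$ and let $\eta>0$. They are joined by a finite chain in $\cB$ with steps shorter than $\eta$. Represent all its points with cursor $1$. By \eqref{eq:near}, $c_n-c'_n$ is supported in $S_{\eta\lambda_n}(1)$. Hence $\delta(p,q)=d(p,q)$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $\square\subset\cW'$ be homeomorphic to $[0,1]^2$ and not contained in $\cB'$. Then $\square\cap\cB'$ is totally disconnected and $\square\setminus\cB'$ is path-connected.
\end{lemma}

\begin{proof}
We work inside $\square$. Let $O$ be a component of the open set $\square\setminus\cB'$, and let $Q$ be any component of $\square\setminus O$. Since $\square$ and $O$ are connected, so is $\square\setminus Q$. The square is unicoherent: two closed connected sets that cover it have connected intersection. Hence the frontier $\partial Q$ is connected. By local connectedness, $\partial Q\subset\partial O\subset\cB'$.

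By Lemma~\ref{lem:delta}, $d=\delta=0$ on $\partial Q$, so $\partial Q$ is a single point. The square has no cut point, so $Q$ is reduced to this point. Thus $\square\setminus O$ is totally disconnected and contained in $\cB'$. This means that $\square\setminus\cB'=O$, which is open and connected, hence path-connected.
\end{proof}

\begin{definition}
A \emph{lamp segment} is a geodesic $\sigma\subset\cB$ of positive length starting at $0$, together with sets $T_n$ of $O(\lambda_n)$ zones, such that every point of $\sigma$ is a limit of colourings supported in $T_n$. We call $(T_n)$ its \emph{support}.
\end{definition}

If two lamp segments $\sigma,\sigma'$ have disjoint supports, then monotonicity of $\|\cdot\|$ shows that $(s,t)\mapsto\sigma(s)+\sigma'(t)$ is injective. So $\sigma+\sigma'$ is a topological square containing $\sigma$ and $\sigma'$.

By the last assertion of Lemma~\ref{lem:morse}, we can fix integers $R_n\to\infty$ with
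\[
R_n=o(\lambda_n)\qquad\text{and}\qquad\lambda_n=o(|S_{R_n}(1)|),
\]
where zones are counted in $X$.

\begin{lemma}\label{lem:supply}
Let $d(1,g_n)=O(R_n)$, let $T'_n$ be sets of $O(\lambda_n)$ zones, and let $\Lambda>0$. There is a lamp segment of length $\Lambda$ supported in $S_{R_n}(g_n)\setminus T'_n$.
\end{lemma}

\begin{proof}
Colour the zones of this set one at a time. Each raises the norm by $O(R_n)$, and the norm is at least the number of coloured zones. So we reach a colouring $c_n$ with $\|c_n\|=\Lambda\lambda_n+o(\lambda_n)$. A geodesic from $(0,1)$ to $(c_n,1)$ only recolours zones of $\supp c_n$. These geodesics converge to a geodesic $\sigma$ from $0$ to a point $p$, and $\delta(0,p)=\Lambda$ by definition. If a subarc of positive length missed $\cB$, Lemma~\ref{lem:delta}(i) and (ii) would give $\delta(0,p)<\Lambda$. So $\sigma\subset\cB$.
\end{proof}

\subsection{Preserving fibres}

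\begin{proposition}\label{prop:seg}
Let $\varphi_n\colon W\to W'$ be $C$-quasi-isometries sending the identity to the identity, and let $\Phi\colon\cW\to\cW'$ be the induced $C$-biLipschitz map. Then $\Phi$ sends every lamp segment into $\cB'$.
\end{proposition}

\begin{proof}
Put $Z=\Phi^{-1}(\cB')$ and suppose that a lamp segment $\sigma$ is not contained in $Z$. We often omit the index $n$. Set $L=20CR_n$ and $j=\lfloor\sqrt L\rfloor$, so that $j\to\infty$.

\smallskip\noindent\emph{Step 1: a commutator loop.}
Choose $h\in H$ with $d(1,h)=d(N,h)=kL$. By Lemma~\ref{lem:morse}(ii), there are distinct zones $y_1,\dots,y_j\in S_{j+k}(h)$ at distance more than $L$ from the zone $N$. Let $\gamma'$ be the following loop, based at the identity of $W'$. Switch $N$ on, go to $h$, switch all the $y_i$ on by round trips, and return to $1$. Then do the same again, switching everything off. This loop has length $O(R_n)$.

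The cochains $\theta_i=u_N\,du_{y_i}$ satisfy $\theta_i(\gamma')=1$. They vanish on loops of length at most $L$, since along such a loop $u_N$ or $u_{y_i}$ is constant. Let $\gamma=\psi_n\gamma'$, where $\psi_n$ is the quasi-inverse of $\varphi_n$. By Section~\ref{ss:loops},
\begin{equation}\label{eq:flux}
\theta_i(\varphi_n\gamma)=1\qquad(1\le i\le j).
\end{equation}
The loop $\gamma$ has length $O(R_n)$ and stays within $O(R_n)$ of the identity. Cut it into paths $\gamma_l$ of length at most $R_n$, indexed by $l\in\Z/m\Z$, with $m\ge2$ independent of $n$. Say that $\gamma_l$ runs from $(c_{l-1},g_{l-1})$ to $(c_l,g_l)$.

\smallskip\noindent\emph{Step 2: a loop in $\cB$ avoiding $Z$.}
By Lemma~\ref{lem:supply}, choose lamp segments $\sigma_l$ supported in $S_{R_n}(g_l)$, with supports disjoint from one another and from that of $\sigma$. Lemma~\ref{lem:square}, applied to $\Phi(\sigma+\sigma_l)$, provides a point $p_l\in\sigma_l\setminus Z$. Applied to $\Phi(\sigma_{l-1}+\sigma_l)$, it provides a path from $p_{l-1}$ to $p_l$ in $(\sigma_{l-1}+\sigma_l)\setminus Z$. By compactness, there is $t>0$ with $\hgt\circ\Phi\ge t$ on these $m$ paths.

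Put $\varepsilon=t/(4Ck)$. On the $l$-th path choose a finite chain from $p_{l-1}$ to $p_l$ with steps shorter than $\varepsilon$. Represent each $p_l$ by colourings $p_{l,n}$ supported in $S_{R_n}(g_l)$. Represent the other points of the $l$-th chain by colourings supported in $S_{2R_n}(g_l)$. Let $\mathcal Q_n$ be the set of all these colourings. Its cardinality is bounded independently of $n$.

\smallskip\noindent\emph{Step 3: pushing $\gamma$ onto this loop.}
Define a path $\widetilde\gamma_l$ from $(c_{l-1}+p_{l-1,n},g_{l-1})$ to $(c_l+p_{l,n},g_l)$ as follows. First follow the translate of $\gamma_l$ by $p_{l-1,n}$. Then, for consecutive colourings $q,q'$ of the $l$-th chain, pass from $c_l+q$ to $c_l+q'$ one zone at a time, by round trips from $g_l$ inside $B(g_l,2R_n)$. The paths $\widetilde\gamma_l$ form a loop $\widetilde\gamma$.

Join $(c_l,g_l)$ to $(c_l+p_{l,n},g_l)$ by a path $\tau_l$ whose cursor stays in $B(g_l,R_n)$. Then
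\[
\widetilde\gamma-\gamma=\sum_l(\tau_{l-1}+\widetilde\gamma_l-\tau_l-\gamma_l),
\]
and the $l$-th term is a loop whose cursor stays in $B(g_l,2R_n)$. By Lemma~\ref{lem:box}, $\varphi_n\widetilde\gamma-\varphi_n\gamma$ is a sum of loops of length at most $4C(4R_n+1)\le L$. So \eqref{eq:flux} also holds for $\widetilde\gamma$. In particular, the cursor of $\varphi_n\widetilde\gamma$ visits each of the zones $y_1,\dots,y_j$.

On the other hand, by monotonicity of $\|\cdot\|$, every vertex of $\widetilde\gamma$ is within $\varepsilon\lambda_n+O(R_n)$ of some $(q,1)$ with $q\in\mathcal Q_n$. So the cursor of $\varphi_n\widetilde\gamma$ stays in the balls of radius $r=2C\varepsilon\lambda_n$ centred at the points $\pi\varphi_n(q,1)$. These centres are at distance at least $t\lambda_n/2=kr$ from $1$, whereas every $y_i$ belongs to $S_r(1)$. Lemma~\ref{lem:morse}(i) gives $j\le k|\mathcal Q_n|$. This contradicts $j\to\infty$.
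\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Suppose that the statement fails. After composing with translations, we find $C$-quasi-isometries $\varphi_n$ sending the identity to the identity, and colourings $b_n$, such that $\lambda_n:=\|b_n\|\to\infty$ and $d(1,\pi\varphi_n(b_n,1))\ge\varepsilon\lambda_n$. The point $b=\lim(b_n,1)$ then satisfies $d(0,b)=1$ and $\hgt\Phi(b)>0$.

Let $\sigma$ be a lamp segment of length $\Lambda>2C^2$, with endpoint $p$. By Proposition~\ref{prop:seg} and Lemma~\ref{lem:delta}(iii), $\delta(\Phi(0),\Phi(p))\ge\Lambda/C$.

Apply Proposition~\ref{prop:seg} also to the maps $w\mapsto\varphi_n(b_n,1)^{-1}\varphi_n((b_n,1)w)$. It shows that $\hgt$ is constant on $\Phi(b+\sigma)$. This connected set therefore misses $\cB'$, and $\delta(\Phi(b),\Phi(b+p))=0$. Since $\delta\le d$, the triangle inequality gives $\delta(\Phi(0),\Phi(p))\le2C$, a contradiction.
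\end{proof}

\subsection{Proofs of Theorems~\ref{thm:D} and~\ref{thm:embed}}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\varphi$ be a $C$-quasi-isometry with quasi-inverse $\psi$, and put $f(g)=\pi\varphi(c,g)$. This map is $C$-Lipschitz. Apply Theorem~\ref{thm:sub} to both $\varphi$ and $\psi$, with $\varepsilon=1/(4C)$.

Let $g_1,g_2\in G$ and $\Delta=d(f(g_1),f(g_2))$. Moving the cursor of $\varphi(c,g_2)$ to $f(g_1)$ gives a point with the same cursor as $\varphi(c,g_1)$, and within $Cd(g_1,g_2)+\Delta$ of it. Applying $\psi$, we get
\[
d(g_1,g_2)\le 2C+C\Delta+\varepsilon\big(Cd(g_1,g_2)+\Delta\big)+K .
\]
Thus $f$ is a quasi-isometric embedding with bounded constants.

Now let $h\in H$, and choose $g$ minimising $\Delta=d(f(g),h)$. Move the cursor of $\varphi(c,g)$ to $h$ and apply $\psi$. The resulting point $(c_1,g_1)$ is within $C(\Delta+1)$ of $(c,g)$, hence within $2C(\Delta+1)$ of $(c,g_1)$. Therefore
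\[
\Delta\le d(f(g_1),h)\le C+2\varepsilon C(\Delta+1)+K,
\]
and $\Delta$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Under (H1), this is Proposition~\ref{prop:fp}. Assume (H2), write $\varphi(c,g)=(e_g,f(g))$, and fix $y\in Y$. By \eqref{eq:near}, $e_g(y)$ is constant along every path of $G$ whose image under $f$ avoids $y^{+C}$.

By Theorem~\ref{thm:D}, $f$ is a quasi-isometry with bounded constants. So there is a bounded $L$ such that any path from $f(g)$ to $f(g')$ avoiding $y^{+L}$ pulls back to a path from $g$ to $g'$ of the above kind. Since $y$ is a translate of $N$, which does not coarsely separate $H$, such a path exists as soon as $f(g)$ and $f(g')$ are farther from $y$ than a bounded constant. We conclude by Lemma~\ref{lem:crit}.
\end{proof}

\section{Leaf-preserving quasi-isometries}\label{s:leaf}

In this section $M$ and $N$ are arbitrary subgroups of infinite index. We consider a quasi-isometry $\varphi\colon W\to W'$ which, together with its quasi-inverse $\psi$, satisfies the conclusion of Theorem~\ref{thm:embed}. After bounded modifications and an increase of $C$, we can write
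\[
\varphi(c,g)=(\alpha(c),\beta_c(g)),\qquad\psi(e,h)=(\alpha'(e),\beta'_e(h)).
\]
By \eqref{eq:near}, $\alpha'\alpha(c)-c$ is supported in $\bigcap_{g\in G}S_C(g)$, which is empty since $M$ has infinite index. By symmetry, $\alpha'=\alpha^{-1}$. Hence each $\beta_c$ is a $C$-quasi-isometry, with quasi-inverse $\beta'_{\alpha(c)}$.

For a prime $p$, let $a_p$ and $b_p$ be the $p$-adic valuations of $|E|$ and $|F|$. Our goal is the following.

\begin{theorem}\label{thm:rigid}
The map $\beta_0$ is a quasi-isometry of pairs, and it is $(a_p,b_p)$-balanced for every prime $p$.
\end{theorem}

\subsection{Preserving zones}

\begin{lemma}\label{lem:zone}
There is a bounded $C_1$ with the following property. Let $c,c'$ differ exactly on the zone $x$, and let $T=\supp(\alpha(c')-\alpha(c))$. Then:
\begin{enumerate}
\item $\dH(\beta_c(x),\beta_{c'}(x))\le C$, and $\beta_c(x)\subset y^{+C}$ for every $y\in T$;
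\item $T$ contains a zone parallel to $\beta_c(x)$, and every such zone of $T$ is within Hausdorff distance $C_1$ of $\beta_c(x)$.
\end{enumerate}
In particular, each $\beta_c$ is a quasi-isometry of pairs.
\end{lemma}

\begin{proof}
For $g\in x$, the points $(c,g)$ and $(c',g)$ are adjacent. So \eqref{eq:near} gives (i), and also $|T|\le C$.

Pass from $\alpha(c)$ to $\alpha(c')$ by recolouring the zones of $T$ one at a time. At some step, which recolours a zone $y\in T$ starting from a colouring $e$, the preimage under $\alpha$ changes on $x$. By (i) for $\psi$, we have $\beta'_e(y)\subset x^{+C}$. Hence $y$ lies in a bounded neighbourhood of $\beta_{c''}(x)$, where $c''=\alpha^{-1}(e)$.

For $g\in x$, the point $(e,\beta_c(g))$ is at bounded distance from $\varphi(c,g)$, by (i) and \eqref{eq:trip}. Applying $\psi$ shows that $d(\beta'_e\beta_c(g),g)$ is bounded, and hence so is $d(\beta_c(g),\beta_{c''}(g))$. Together with (i), this shows that $\dH(y,\beta_c(x))$ is bounded. Any other zone of $T$ contains $y$ in a bounded neighbourhood, so Lemma~\ref{lem:unif} completes the proof of (ii). The last assertion follows from (ii), applied to $\varphi$ and to $\psi$.
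\end{proof}

The next lemma controls how $\beta_c(x)$ depends on $c$. Its proof is a version of the argument with squares of leaves from \cite{GT24a,GT24b}.

\begin{lemma}\label{lem:indep}
There is a bounded $C_2$ such that $\dH(\beta_c(x),\beta_0(x))\le C_2$ whenever every zone $x'\in\supp c$ with $x'\preceq x$ is parallel to $x$.
\end{lemma}

\begin{proof}
Choose a bounded $r$ such that, for all colourings $c$ and all zones $x,x'$, the inclusion $\beta_c(x')\subset\beta_c(x)^{+(2C+C_1)}$ implies $x'\subset x^{+r}$. Fix a colouring $z$ with support $\{x\}$. For any colouring $c$, let $T(c)$ be the set of zones of $\supp(\alpha(c+z)-\alpha(c))$ that are parallel to $\beta_c(x)$. It is non-empty by Lemma~\ref{lem:zone}.

\begin{claim}
If $c,c'$ differ exactly on a zone $x'\not\subset x^{+r}$, then $T(c)=T(c')$.
\end{claim}

Let $y\in T(c)$. It is within Hausdorff distance $C+C_1$ of both $\beta_c(x)$ and $\beta_{c+z}(x)$. If $\alpha(c)$ and $\alpha(c')$ differed on $y$, Lemma~\ref{lem:zone}(i) would give $\beta_c(x')\subset y^{+C}$, and hence $x'\subset x^{+r}$. So they agree on $y$. For the same reason, $\alpha(c+z)$ and $\alpha(c'+z)$ agree on $y$. Thus $\alpha(c'+z)$ and $\alpha(c')$ differ on $y$, and
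\[
\beta_{c'}(x)\preceq y\preceq\beta_c(x).
\]
Exchanging $c$ and $c'$ gives $\beta_c(x)\preceq\beta_{c'}(x)$, so $y\in T(c')$. By symmetry, the claim follows.

Now let $c$ be as in the lemma, and let $c_0$ be its restriction to the zones contained in $x^{+r}$. By the claim, $T(c)=T(c_0)$, so $\dH(\beta_c(x),\beta_{c_0}(x))\le2C_1$. The zones of $\supp c_0$ are parallel to $x$, hence at bounded Hausdorff distance from $x$ by Lemma~\ref{lem:unif}. By \eqref{eq:trip}, the distance between $(c_0,g)$ and $(0,g)$ is bounded for $g\in x$. So $\dH(\beta_{c_0}(x),\beta_0(x))$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
Given a quasi-isometry of pairs $\beta$, join $x\in X$ to $y\in Y$ when $\dH(\beta(x),y)\le r$. This bipartite graph has bounded degree. For $A\subset X$ or $A\subset Y$, let $\Gamma_r(A)$ be the set of neighbours of $A$. A locally finite bipartite graph has a perfect matching exactly when Hall's condition holds on both sides. Therefore $\beta$ is $(a,b)$-balanced if and only if, for some $r$,
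\begin{equation}\label{eq:hall}
a|A|\le b|\Gamma_r(A)|\quad\text{and}\quad b|A'|\le a|\Gamma_r(A')|\qquad\text{for all finite }A\subset X,\ A'\subset Y .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
After a translation, assume that $\alpha(0)=0$. Let $\xi\subset X$ be a class of parallel zones, and let $\eta\subset Y$ be the class that corresponds to it under $\beta_0$. Fix $x_0\in\xi$ and set
\[
U=\{x\in X:x_0\preceq x\},\qquad V=\{y\in Y:\beta_0(x_0)\preceq y\}.
\]
Lemma~\ref{lem:indep} applies to every $c\in E^{(U)}$ and every $x\in\xi$.

Let $c,c'\in E^{(U)}$ differ exactly on $x$, and suppose that $\alpha(c)$ and $\alpha(c')$ differ on $y$. Then
\[
\beta_0(x_0)\preceq\beta_c(x_0)\preceq\beta_c(x)\preceq y,
\]
so $y\in V$. If moreover $y\in\eta$, these four sets are parallel. In that case $x\in\xi$, and Lemmas~\ref{lem:zone} and~\ref{lem:indep} give $y\in\Gamma_r(\{x\})$, where $r=C_1+C_2$.

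It follows that $\alpha(E^{(U)})\subset F^{(V)}$ and that, for $c\in E^{(U)}$, the restriction $\alpha(c)|_\eta$ depends only on $c|_\xi$. The symmetric statements hold for $\alpha^{-1}$. So $\alpha$ induces a bijection $\alpha_\xi\colon E^{(\xi)}\to F^{(\eta)}$. Moreover, changing a colouring on a finite set $A\subset\xi$ changes its image only on $\Gamma_r(A)$. Thus $\alpha_\xi^{-1}\big(F^{(\Gamma_r(A))}\big)$ is a union of cosets of $E^{(A)}$, and
\[
|E|^{|A|}\quad\text{divides}\quad|F|^{|\Gamma_r(A)|}.
\]
Hence $a_p|A|\le b_p|\Gamma_r(A)|$. The constant $r$ does not depend on $\xi$, and distinct classes have disjoint sets of neighbours. So this inequality holds for all finite $A\subset X$. The same argument for $\psi$ gives the other half of \eqref{eq:hall}, after increasing $r$.
\end{proof}

\section{Constructing quasi-isometries}\label{s:construct}

The converse needs no assumption on the subgroups. It merges the amenable and non-amenable constructions of \cite{GT24b,Dum24}.

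\begin{proposition}\label{prop:construct}
Let $\beta$ be a quasi-isometry of pairs which is $(a_p,b_p)$-balanced for every prime $p$. Then there is a bijection $\alpha\colon E^{(X)}\to F^{(Y)}$ such that $(c,g)\mapsto(\alpha(c),\beta(g))$ is a quasi-isometry $W\to W'$.
\end{proposition}

\begin{proof}
Identify the pointed sets $E$ and $F$ with $\prod_p(\Z/p\Z)^{a_p}$ and $\prod_p(\Z/p\Z)^{b_p}$. A colouring of $X$ becomes a family of finitely supported functions $X\times\{1,\dots,a_p\}\to\Z/p\Z$. Transporting these functions along the given bijections defines $\alpha$.

There is $r$ such that recolouring $x$ changes $\alpha(c)$ only on $\Gamma_r(\{x\})$. This set is contained in $S_r(\beta(g))$ for every $g\in x$. By \eqref{eq:trip}, our map is Lipschitz. So is $(e,h)\mapsto(\alpha^{-1}(e),\beta'(h))$, where $\beta'$ is a quasi-inverse of $\beta$. The two maps are quasi-inverse to each other.
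\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Both hypotheses are symmetric in $W$ and $W'$. By Theorems~\ref{thm:embed} and~\ref{thm:rigid} and Proposition~\ref{prop:construct}, $W$ and $W'$ are quasi-isometric if and only if some quasi-isometry of pairs $\beta$ is $(a_p,b_p)$-balanced for all $p$. This condition forces $|E|$ and $|F|$ to have the same prime divisors. It remains to spell it out in each case.

Suppose that $\cC_M$ is finite. As $\beta$ matches the parallel classes of $X$ with those of $Y$, the space $\cC_N$ is finite too. Then $\beta$ is $(a,b)$-balanced exactly when $a|\cC_M|=b|\cC_N|$. This gives the first case.

Suppose that $\cC_M$ is amenable and that $\beta$ is $(a_p,b_p)$-balanced for all $p$. Let $p,q$ be primes dividing $|E|$. By \eqref{eq:hall}, there are $r,r'$ such that every finite $A\subset\cC_M$ satisfies
\[
a_pb_q|A|\le b_pb_q|\Gamma_r(A)|\le b_pa_q|\Gamma_r(\Gamma_r(A))|\le b_pa_q|A^{+r'}| .
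\]
Amenability gives $a_pb_q\le b_pa_q$, and equality follows by symmetry. Write the common value of $a_p/b_p$ as $a/b$ in lowest terms. Then $|E|=n^a$ and $|F|=n^b$, with $n=\prod_pp^{a_p/a}$. Condition \eqref{eq:hall} depends only on the ratio $a/b$, so we obtain both directions of the second case.

Suppose that $\cC_M$ is not amenable, and let $\beta$ be any quasi-isometry of pairs. By iteration, for every $K$ there is $t$ such that $|A^{+t}|\ge K|A|$ for all finite $A\subset X$. There are also $r_0$ and $\mu>0$ such that $|\Gamma_{r_0}(A)|\ge\mu|A|$ for all finite subsets $A$ of $X$ or of $Y$. For $r$ large,
\[
\Gamma_r(A)\supset\Gamma_{r_0}(A^{+t})\quad(A\subset X),\qquad\Gamma_r(A')\supset\Gamma_{r_0}(A')^{+t}\quad(A'\subset Y).
\]
Taking $K$ large, we see that \eqref{eq:hall} holds for any given $a,b\ge1$. This gives the third case.
\end{proof}

\section{Consequences of Theorem~\ref{thm:A}}\label{s:conseq}

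\subsection{Normal subgroups}\label{ss:normal}
We explain how Theorem~\ref{thm:dum} follows. For normal subgroups, $\cC_M=G/M$, and by \cite[Proposition 4.2]{GT22} being $(a,b)$-balanced amounts to inducing a quasi-$\frac ba$-to-one map. Walls lie within finite distance of $M$ or $N$. The only point to check is that (H1) tests each of $G,H$ against both subgroups. So it suffices to show that $M$ and $N$ embed quasi-isometrically into each other. This is clear if there is a quasi-isometry of pairs. Suppose instead that there is a $C$-quasi-isometry $\varphi\colon W\to W'$.

Take $r$ large. Let $\chi$ be the indicator function of the colourings supported on zones within $r$ of $N$. The cochain $\theta=\chi\,du_N$ is supported on edges of $J'_r$ and vanishes on loops of length at most $r$. It is non-zero on the commutator loop $\gamma'$ of the lamp at $N$ with a lamp at distance more than $r$ from $N$. Put $\gamma=\psi\gamma'$.

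An element $m\in M$ preserves every leaf and every zone. Each recolouring edge of $\gamma$ is therefore joined to its $m$-translate by a ladder of $4$-cycles. Subtracting these ladders from $m\gamma-\gamma$ leaves a cycle contained in a union of leaves, which is a sum of relator loops of $G$. Since $r$ is large, $\theta(\varphi(m\gamma))=\theta(\gamma')\ne0$. So $\varphi(m\gamma)$ meets $J'_r$ for every $m\in M$, and $\varphi(M)$ lies in a neighbourhood of $J'_r$. Hence $M$ embeds quasi-isometrically into $N$, and conversely by symmetry.

\subsection{Proofs of Corollaries~\ref{cor:B} and~\ref{cor:C}}
Recall from \cite{Bie81} that $G$ is a \emph{duality group over $\Q$} of dimension $n$ if there is a $\Q G$-module $\Omega$ with natural isomorphisms $H^i(G;V)\cong H_{n-i}(G;\Omega\otimes V)$ for all $\Q G$-modules $V$. In this case $\hd G=n$.

For Poincar\'e duality spaces, statements close to the next lemma come from coarse Alexander duality \cite{KK05,Pat25}. Our proof uses the induction method of Shalom \cite{Sha04} and Sauer \cite{Sau06}.

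\begin{lemma}\label{lem:dual}
Let $G$ be a finitely generated duality group over $\Q$ of dimension $n$, and let $J$ be a countable group with a proper left-invariant metric.
\begin{enumerate}
\item If $G$ coarsely embeds into $J$, then $\hd J\ge n$.
\item If $G$ is coarsely separated by a collection of subspaces that uniformly coarsely embed into $J$, then $\hd J\ge n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_i\colon\Sigma_i\to J$, $i\in I$, be uniform coarse embeddings of non-empty subsets of $G$. Let $V$ be the space of families $(v_i\colon G\to\Q)_{i\in I}$ such that, for some $r$, every $v_i$ is supported in $\Sigma_i^{+r}$. Define $P$ in the same way, with functions on $G\times J$ and with the graphs of the $f_i$ in place of the $\Sigma_i$. Right translations make $V$ a $G$-module and $P$ a $(G\times J)$-module.

Extend each $f_i$ to $G$ through a closest-point projection onto $\Sigma_i$. Let $P_0\subset P$ consist of the families supported on the extended graphs. As the $f_i$ are uniformly coarsely Lipschitz and balls of $J$ are finite, $P=\bigoplus_{j\in J}jP_0$. So $P$ is free over $\Q J$, and summation over $J$ identifies its coinvariants with the $G$-module $V$. Using coarse inverses of the $f_i$, we see in the same way that $P$ is free over $\Q G$. Hence $\Omega\otimes P$ is free over both $\Q G$ and $\Q J$, and
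\[
H_q(G;\Omega\otimes V)\cong H_q(G\times J;\Omega\otimes P)\cong H_q\big(J;(\Omega\otimes P)_G\big).
\]
By duality, $H^q(G;V)=0$ whenever $n-q>\hd J$.

In (i), take the single set $\Sigma=G$. Then $V$ contains the constants, so $H^0(G;V)\ne0$.

In (ii), we find $L$, sets $\Sigma_i$ for $i\ge1$, and indicator functions $v_i$ of components of $G\setminus\Sigma_i^{+L}$, such that $v_i$ takes both values at distance at least $i$ from $\Sigma_i$. Let $v=(v_i)$. Then $g\mapsto gv-v$ is a cocycle with values in $V$. If it were a coboundary, there would be $r$ such that every $v_i$ is constant outside $\Sigma_i^{+r}$. So $H^1(G;V)\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Locally finite groups have $\hd=0$. Hence $\hd J_r\le n-2$ and $\hd J'_r\le n'-2$. If $n=n'$, then (H1) holds by Lemma~\ref{lem:dual}(ii).

Otherwise, say $n>n'$. By Lemma~\ref{lem:dual}(i), $G$ does not coarsely embed into $H$, so there is no quasi-isometry of pairs. There is no quasi-isometry $W\to W'$ either. Indeed, by Lemma~\ref{lem:dual}(ii) and Proposition~\ref{prop:fp}, it would send $G$ into a neighbourhood of a leaf.
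\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
All three groups are duality groups of dimension $3$, so Corollary~\ref{cor:B} applies.

In (i), no non-zero vector of $\Z^2$ has a finite $M$-orbit, so $\cC_M$ is a point.

In (ii), put $z=[s,t]$. The zones are the cosets $t^iz^jM$, and $\cC_M=\langle s,z\rangle/M\cong\Z$ is amenable. The endomorphism $s\mapsto s^a$, $t\mapsto t$ is a quasi-isometry of pairs that sends $t^iz^jM$ close to $t^iz^{aj}M$, so it is $(a,1)$-balanced. Thus lamp groups of orders $n^a$ and $n$ give quasi-isometric groups.

In (iii), $\cC_M=G/M$ is coarsely equivalent to the product of the trivalent Bass--Serre tree with $\Z$, which is not amenable.
\end{proof}

\subsection{BiLipschitz equivalences}
If $G$ is not amenable, neither is $W$, and every quasi-isometry $W\to W'$ is within finite distance of a bijection \cite{Why99}. The next result also applies to amenable groups. As in \cite{GT24b}, a quasi-isometry is \emph{aptolic} if it has the form $(c,g)\mapsto(\alpha(c),\beta(g))$, with $\alpha$ a bijection and $\beta$ a quasi-isometry.

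\begin{proposition}\label{prop:bilip}
Assume (H1) or (H2). Assume also that $\preceq$ is symmetric on $X$ and that finitely many conjugates of $M$ have finite intersection; both conditions are automatic under (H2). Then every $C$-quasi-isometry $W\to W'$ is at bounded distance from an aptolic one. Moreover, $W$ and $W'$ are biLipschitz equivalent if and only if the condition of Theorem~\ref{thm:A} holds with a bijective quasi-isometry of pairs.
\end{proposition}

\begin{proof}
Under (H2), Lemma~\ref{lem:morse}(i) shows that an unbounded set $A$ satisfies $A\preceq x$ for at most $k$ zones $x$. So the common stabiliser of $k+1$ zones is finite. Also, any chain $x\preceq gx\preceq g^2x\preceq\cdots$ is periodic, so $\preceq$ is symmetric.

Let $x_1,\dots,x_m$ be zones with finite common stabiliser. Then $\bigcap_ix_i^{+r}$ is finite for every $r$, because for $g$ in this set the tuple $(g^{-1}x_i)_i$ lies in $S_r(1)^m$. Applying this to the zones $gx_1,\dots,gx_m$, for each $g\in G$, gives the following fact.
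\begin{itemize}
\item[$(*)$] A quasi-isometry $G\to G$ with bounded constants, which moves every zone by a bounded Hausdorff distance, is at bounded distance from the identity.
\end{itemize}
As $\preceq$ is symmetric, Lemma~\ref{lem:indep} applies to all $c$ and $x$. By $(*)$, every $\beta_c$ is at bounded distance from $\beta:=\beta_0$. This proves the first assertion.

Suppose that $\varphi$ is a bijection within distance $r$ of the aptolic map $(\alpha,\beta)$. For a finite set $A\subset G$, put $T=\bigcup_{g\in A}S_r(\beta(g))$. By \eqref{eq:near}, $\varphi$ injects $\alpha^{-1}(F^{(T)})\times A$ into $F^{(T)}\times\beta(A)^{+r}$. So $|A|\le|\beta(A)^{+r}|$. The same holds for a quasi-inverse of $\beta$, and by Hall's theorem $\beta$ is within finite distance of a bijection. Conversely, if $\beta$ is bijective, so is the map of Proposition~\ref{prop:construct}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:E}}
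We use Schwartz's pattern rigidity theorem \cite{Sch97} in the following form. For $X$ as in Theorem~\ref{thm:E}, suppose that a quasi-isometry of $\mathbb H^n$ permutes the geodesics of $X$ up to uniformly bounded Hausdorff distance. Then this permutation is induced by an isometry.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The family $X$ is locally finite and its endpoints are dense in $\partial\mathbb H^n$. So an element of $\widehat G$ close enough to the identity fixes a set of boundary points lying in no proper subsphere, and is trivial. Thus $\widehat G$ is discrete, and it contains $G$ with finite index. We may therefore assume that $G=\widehat G$.

The stabiliser $M$ of a geodesic of $X$ is virtually infinite cyclic, so (H1) holds by Lemma~\ref{lem:dual}. Under an orbit map, zones correspond to the geodesics of $X$. Hence $\preceq$ is equality on $X$, and two distinct zones have finite common stabiliser.

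By Proposition~\ref{prop:bilip}, a $C$-quasi-isometry $\varphi$ of $W=\Z_2\wr_XG$ is at bounded distance from an aptolic map $(\alpha,\beta)$. By Schwartz's theorem, the permutation of $X$ induced by $\beta$ comes from some $g_0\in G$. By $(*)$, $\beta$ is at bounded distance from left multiplication by $g_0$. By Lemma~\ref{lem:zone}, recolouring $x$ changes $\alpha(c)$ exactly on $g_0x$. There are only two colours, so $\alpha(c)=\alpha(0)+g_0\cdot c$. Thus $\varphi$ is at bounded distance from left multiplication by $(\alpha(0),g_0)$.

Suppose that left multiplication by $(c_0,g_0)$ is within finite distance of the identity. Then $g_0$ fixes $\partial\mathbb H^n$, so $g_0=1$. Moreover $\supp c_0\subset\bigcap_gS_r(g)=\emptyset$ for some $r$. Hence $W\to\mathrm{QI}(W)$ is an isomorphism.

Finally, let $f\colon\Gamma\to W$ be a quasi-isometry from a finitely generated group. Conjugating left multiplications by $f$ gives quasi-isometries of $W$ with uniform constants, and a morphism $\vartheta\colon\Gamma\to\mathrm{QI}(W)=W$. Since our bounds depend only on these constants, $d(\vartheta(\gamma)f(1),f(\gamma))$ is bounded independently of $\gamma$. So $\vartheta$ is a quasi-isometry. It therefore has finite kernel, and its image has finite index.
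\end{proof}

\section{Concluding remarks and questions}\label{s:questions}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
(i) Let $G=N*_M$ be an HNN extension and let $E$ be finite abelian. The augmented chain complex of the Bass--Serre tree is an exact sequence of $G$-modules
\[
0\longrightarrow E^{(G/M)}\longrightarrow E^{(G/N)}\longrightarrow E\longrightarrow0 .
\]
So $E\wr_{G/M}G$ embeds in $E\wr_{G/N}G$ with index $|E|$. Apply this to the splitting of a closed orientable surface group of genus $g\ge2$ along a non-separating simple closed curve. Then $M\cong\Z$, and $N$ is free of rank $2g-1$.

(ii) Thompson's group $T$ is finitely presented and acts $2$-transitively on the dyadic points of the circle, with a finitely generated stabiliser $T_0$ \cite{CFP96}. Put $Q=T\times T$ and $Q_0=T_0\times T_0$. The subgroup $Q_0$ does not coarsely separate $Q$, because the complement of $T_0^{+L}\times T_0^{+L}$ is connected. Since $Q$ has finitely many orbits on $(Q/Q_0)^2$, the groups $K_p=\Z_p\wr_{Q/Q_0}Q$ are finitely presented \cite[Theorem 1.1]{Cor06}. Take
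\[
(G,M)=(Q\times K_3,\;Q_0\times K_3),\qquad(H,N)=(K_2\times Q,\;K_2\times Q_0).
\]
Then $\Z_2\wr_{G/M}G$ and $\Z_3\wr_{H/N}H$ are both isomorphic to $K_2\times K_3$.
\end{proof}

For separating subgroups, the condition on the lamp groups can fail too. Let $G=\langle s,t\rangle$ be free and $M=\langle s\rangle$, so that $\cC_M$ is a point. By the argument in (i), $\Z_2\wr_{G/M}G$ and $\Z_4\wr_{G/M}G$ are commensurable with $\Z_2\wr G$ and $\Z_4\wr G$. These two groups are quasi-isometric by Section~\ref{s:construct}.

Theorem~\ref{thm:A} answers the first question of \cite[Section 3.7]{Dum26} for infinite Morse subgroups and whenever (H1) holds. It does not answer it in every case, since we do not know whether the walls in (H1) can always be replaced by $M$ and $N$. The subgroups in Proposition~\ref{prop:F}(ii) have only finitely many double cosets, which suggests the following problem.

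\begin{question}
Let $G,H$ be finitely presented, and let $M,N$ be finitely generated subgroups with infinitely many double cosets. If $M$ and $N$ do not coarsely separate $G$ and $H$, do the conclusions of Theorem~\ref{thm:A} hold?
\end{question}

\end{document}
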